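\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Complete spectral asymptotics of fractional processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the integrated fractional Brownian motion and the fractional Ornstein--Uhlenbeck process, two asymptotic terms of the covariance eigenvalues are known. We obtain expansions to all orders, for both the eigenvalues and the eigenfunctions. They hold for linear differential equations of any order with smooth coefficients, driven by fractional noise with any Hurst exponent. The third term is computed explicitly. It depends on the parity of the index, so the known remainder estimate is sharp. Further terms contain fractional powers of the index. The proof constructs a fundamental system of solutions of the underlying nonlocal equation, and determines the spectrum to all orders under arbitrary real self-adjoint boundary conditions.
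\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t,\ t\in[0,1])$ be a centered process with continuous covariance function $K(s,t)$. Its Karhunen--Lo\`eve expansion is built from the solutions of the eigenproblem
\begin{equation}\label{eig}
\int_0^1K(s,t)\varphi(s)\,ds=\lambda\varphi(t),\qquad t\in[0,1].
\end{equation}
We list the eigenvalues $\lambda_n$ in nonincreasing order and give the eigenfunctions $\varphi_n$ unit norm in $L^2(0,1)$.

If $X$ solves a linear differential equation driven by white noise, then \eqref{eig} is equivalent to an ordinary boundary value problem. Birkhoff's theory \cite{Bir,Nai} provides a fundamental system of solutions with complete asymptotic expansions, from which $\lambda_n$ and $\varphi_n$ are found to any order.

Much less is known when the noise is generated by the fractional Brownian motion (f.B.m.) $B^H$, the centered Gaussian process with covariance $\frac12(s^{2H}+t^{2H}-|s-t|^{2H})$. Throughout the paper $H\in(0,1)\setminus\{\frac12\}$, $p\ge1$ is an integer, and
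$$
d=H-\tfrac12,\qquad a=2p+2d,\qquad c_H=\sin(\pi H)\Gamma(2H+1).
$$
The leading term of $\lambda_n$ for the f.B.m. is due to Bronski \cite{Br}. The second term is given by the following result.

\begin{thm}[\cite{ChK,ChKM,CKNR}]\label{known}
For the $p-1$ times integrated f.B.m., and with $p=1$ for the fractional Ornstein--Uhlenbeck process, $\lambda_n=c_H\nu_n^{-a}$, where $\nu_n=\mu_n+O(n^{-1})$ and
\begin{equation}\label{mu}
\mu_n=\pi\Big(n-\frac12\Big)-\frac{\pi d^2}{a}.
\end{equation}
\end{thm}

Chigansky and Kleptsyna \cite{ChK} treated the f.B.m. itself, developing the method of Ukai \cite{Uk} and Pal'tsev \cite{Pal}. With Marushkevych \cite{ChKM} they treated the Ornstein--Uhlenbeck process and the case $p=2$. Both papers also approximate $\varphi_n$ with error $O(n^{-1})$. Nazarov \cite{Naz} covered general boundary conditions and potentials for $p=1$. The case of arbitrary $p$ is a recent theorem of Chigansky, Kleptsyna, Nazarov and Rastegaev \cite{CKNR}, who consider the operator $(-1)^p\partial^{2p}$ with almost separated boundary conditions. All these results stop at the second term. For a related operator, the fractional Laplacian on an interval, two further terms were found by Zhang \cite{Zh}.

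In this paper we obtain the fractional counterpart of Birkhoff's theory. It yields all the terms, for every order $p$ and for variable coefficients.

\section{Main results}

The exponents in our expansions belong to the sets
$$
E=\{j+ka:\ j,k=0,1,2,\dots\},\qquad E'=\{0\}\cup(1+E).
$$
Let $k_0\ge2$ be the denominator of $2H$, with $k_0=\infty$ if $H$ is irrational. The sign $\sim$ in the theorems means that, for every $M$, all sufficiently long partial sums have error $O(n^{-M})$.

\subsection{Linear equations driven by fractional noise}
Let $X$ solve
\begin{equation}\label{sde}
X^{(p)}+b_1(t)X^{(p-1)}+\dots+b_p(t)X=\sigma(t)\dot B^H,\qquad X_0=\dots=X_0^{(p-1)}=0,
\end{equation}
where $b_j,\sigma\in C^\infty[0,1]$ are real and $\sigma>0$. Put
$$
T=\int_0^1\sigma(t)^{2/a}dt,\qquad s(x)=\frac1T\int_0^x\sigma(t)^{2/a}dt.
$$

\begin{thm}\label{thm-sde}\

\noindent{\bf 1.} The eigenvalues are $\lambda_n=c_H(T/\nu_n)^a$, where, with $\mu_n$ from \eqref{mu},
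\begin{equation}\label{nuexp}
\nu_n\sim\mu_n+\sum_{\alpha\in1+E}Q_\alpha(\log\mu_n)\,\mu_n^{-\alpha}.
\end{equation}
The polynomials $Q_\alpha$ depend on $n$ only through its parity. They are constants for $\alpha<k_0a$. In particular, there are no logarithms if $H$ is irrational.

\smallskip\noindent{\bf 2.} Let $\eps=1/\nu_n$ and $s=s(x)$. With a suitable choice of sign, and uniformly in the indicated zones,
\begin{align*}
\varphi_n(x)&\sim\Re\Big\{e^{i\nu_n(1-s)}\sum_{\alpha\in E'}\eps^\alpha f_\alpha(s)\Big\}+\eps^{1+a/2}\sum_{\alpha\in E}\eps^\alpha g_\alpha(s),&&\sqrt\eps\le s\le1-\sqrt\eps,\\
\varphi_n(x)&\sim\sum_{\alpha\in E'}\eps^\alpha h^\ell_\alpha\big(|s-\ell|/\eps\big),&&|s-\ell|\le\sqrt\eps,\quad \ell=0,1.
\end{align*}
The functions $f_\alpha\in C^\infty[0,1]$, $g_\alpha\in C^\infty(0,1)$ and $h_\alpha^\ell\in C[0,\infty)$ are polynomials in $\log\eps$, whose coefficients depend on $n$ only through its parity. The leading amplitude is $f_0=\sqrt{2/T}\,\sigma(x)^{1/a}e^{i\pi(a-2)/8}$.

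\smallskip\noindent{\bf 3.} In particular, $\varphi_n(1)$ has a complete expansion. Its leading term is $\sqrt{a/T}\,\sigma(1)^{1/a}$.
\end{thm}

We claim neither convergence of the series nor uniformity in $H$.

\subsection{Integrated f.B.m. and the fractional Ornstein--Uhlenbeck process}
Both processes have $\sigma=1$. In this case the first new coefficients have closed forms.

\begin{thm}\label{thm-coef}
Let $\sigma=1$ and $\rho=\sin(\pi d/a)$.

\smallskip\noindent{\bf 1.} We have $\nu_n=\mu_n+Q_1/\mu_n+O(n^{-2})$, where, with $b_2=0$ if $p=1$,
$$
Q_1=2(-1)^nd\rho-d^2(1+\rho^2)+(1-\rho^2)b_1(0)+\frac1a\int_0^1\big(b_1^2-2b_2+(2p-1)b_1'\big)dt.
$$

\noindent{\bf 2.} For the $p-1$ times integrated f.B.m., the first fractional power has the coefficient
$$
Q_{1+a}=\frac{4^{a+1}\,\Gamma(-1-a)\,\Gamma(p+\frac12)}{\Gamma(-\frac a2)^2\,\Gamma(\frac12-p-2d)}\Big((-1)^n(a+1)\rho-d(1+\rho^2)\Big).
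$$
Moreover, $\nu_n\big|\int_0^1\varphi_n\,dx\big|$ has a complete expansion with leading term $\sqrt a\cos(\pi d/a)$.
\end{thm}

Since $d\rho>0$, the values of $Q_1$ for even and odd $n$ differ. Hence the remainder in Theorem \ref{known} is never $o(n^{-1})$. Part 2 shows that, for $H\ne\frac14,\frac34$, an expansion in integer powers is impossible already for the f.B.m. and its integrals.

\subsection{General boundary conditions}
Let $\K_H$ be the Fourier multiplier $|\xi|^{-2d}$, applied to functions extended by zero outside $[0,1]$. Then $\mathbb E(\int\psi\,dB^H)^2=c_H\langle\K_H\psi,\psi\rangle$. Consider the problem
\begin{equation}\label{gen}
L\psi=\gamma\,\K_H\psi\quad\text{on }(0,1),\qquad L\psi=\sum_{j=0}^p(-1)^j\big(q_j\psi^{(j)}\big)^{(j)},
\end{equation}
with real $q_j\in C^\infty[0,1]$ and $q_p>0$, under $2p$ real boundary conditions which make $L$ self-adjoint. The order of a condition is that of its highest derivative, and its leading part consists of the derivatives of this order. We normalize the conditions so that their leading parts are linearly independent, and denote the sum of their orders by $\varkappa$. The eigenvalues are $\gamma_1\le\gamma_2\le\cdots\to\infty$. For large $n$ write
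\begin{equation}\label{mugen}
\gamma_n=\Big(\frac{\nu_n}T\Big)^a,\qquad T=\int_0^1q_p^{-1/a}dx,\qquad
\mu_n=\pi\Big(n+\frac{p-1-d}2-\frac{\varkappa-p(p-1)}a\Big).
\end{equation}

\begin{thm}\label{thm-gen}
There is $\vartheta\in[-\frac\pi2,\frac\pi2]$, equal to zero for separated conditions, such that the following holds with $m_n=\mu_n+(-1)^n\vartheta$.

\smallskip\noindent{\bf 1.} There is a formal series $U(\eps)=\sum_{\alpha\in E'}\eps^\alpha U_\alpha(\log\eps)$, with polynomial $2\times2$ matrices $U_\alpha$, which determines the spectrum to all orders. Namely, given $M$, let $U^N$ be a sufficiently long partial sum. For large $n$, the function $\det\big(I-e^{i\nu}U^N(1/\nu)\big)$ has zeros $z_n=m_n+O(n^{-1})$, counted with multiplicity, such that $\nu_n=z_n+O(n^{-M})$.

\smallskip\noindent{\bf 2.} If $|\vartheta|<\frac\pi2$, then $\nu_n\sim m_n+\sum_{\alpha\in1+E}Q_\alpha(\log\mu_n)\mu_n^{-\alpha}$, with polynomials $Q_\alpha$ as in Theorem \ref{thm-sde}.
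\end{thm}

For $L=(-1)^p\partial^{2p}$ and separated conditions, the approximation $\nu_n=\mu_n+O(n^{-1})$ is that of \cite[Theorem 1]{CKNR}.

\section{Numerical comparison}

For the Ornstein--Uhlenbeck process, $p=1$ and $b_1=b$ is constant. The parametrization used in \cite{ChKM} is $\lambda_n=c_H\tilde\nu_n^{1-2H}/(\tilde\nu_n^2+b^2)$, and passing to $\tilde\nu_n$ removes the integral from $Q_1$. For $H=\frac34$ and $b=1$, Theorem \ref{thm-coef} gives $\tilde\nu_n\approx\mu_n+(0.8360+0.1545(-1)^n)/\mu_n$. The last row below contains the values computed by quadrature in \cite[Table 1]{ChKM}.

\begin{center}
\begin{tabular}{l|cccccc}
$n$&3&4&5&6&7&8\\\hline
two terms&7.775&10.917&14.059&17.200&20.342&23.483\\
three terms&7.863&11.008&14.107&17.258&20.375&23.526\\
quadrature&7.855&11.003&14.104&17.255&20.373&23.523
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Frequently used notations}
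We put $\omega=\pi/a$, $\eps=1/\nu$ and $\widehat u(z)=\int u(x)e^{-zx}dx$ for $z\in i\Real$. The index $\ell\in\{0,1\}$ labels the endpoints, and $\partial_0=\partial$, $\partial_1=-\partial$ are the inward derivatives. Powers and logarithms take principal values.

Our constructions depend on a truncation level $N$, and $\eps$ is small depending on $N$. A quantity is \emph{negligible} if it is $O(\eps^M)$, where $M\to\infty$ as $N\to\infty$. In a bound $O(\eps^{-C})$ the exponent is independent of $N$, unless it is written $C_N$.

A \emph{term} of degree $s$ is a function on $i\Real\setminus\{0\}$ equal, on each semiaxis, to $|z|^s$ times a polynomial in $\log|z|$. It is a \emph{right} term if it equals $z^s$ times a polynomial in $\log z$, and a \emph{left} term if it becomes right after $z\mapsto-z$. Right and left terms are transforms of distributions supported in $[0,\infty)$ and $(-\infty,0]$ respectively. An \emph{expansion} at $0$ or $\infty$ is an asymptotic series of terms, which may be differentiated any number of times. We use three classes.

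\begin{itemize}
\item $\W_-$ consists of the functions which are holomorphic in $\Re\zeta<0$, smooth up to $i\Real\setminus\{0\}$, and have expansions in left terms at $0$ and $\infty$, valid in the closed half-plane.
\item $\W_+$ consists of the sums $\Phi(-\zeta)+R(\zeta)$, where $\Phi\in\W_-$ and $R$ is rational with poles at $\pm i$.
\item $\C$ consists of the compactly supported distributions $v$ with $\widehat v(z)=V^0(z)+e^{-z}V^1(-z)$, where the $V^\ell$ are smooth and have expansions at $\infty$.
\end{itemize}
Functions from $\W_\pm$ are Laplace transforms of tempered distributions supported in $\pm x\ge0$. If all the terms of $V^0$ and $V^1$ are left, then $v|_{(0,1)}\in C^\infty[0,1]$.

\subsection{Overview of the proofs}
For constant coefficients, \cite{ChK,ChKM,CKNR} derive an exact Riemann boundary value problem for $\widehat\psi$. We keep the factorization of the structural function from these works, and replace the exact problem by the method of matched expansions \cite{Il}. Near the frequency $0$ a solution is a slowly varying function, and near the frequencies $\pm\nu$ it is a modulated wave. At all other frequencies it is a sum of two boundary layers, which solve Wiener--Hopf equations. We construct these series so that they agree in the overlaps, glue them together, and correct the result to an exact solution by an a priori estimate. This gives all solutions of the equation. The boundary conditions then become a finite linear system.

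\section{Proof of Theorem \ref{thm-gen}}

\subsection{The Laplace transform}\label{sec-lap}
Let $x(s)$ be the inverse of $s(x)=T^{-1}\int_0^xq_p^{-1/a}$, and substitute $\psi(x)=x'(s)^{-H}\tilde\psi(s)$ in the quadratic forms of \eqref{gen}. Then $T^aL$ becomes an expression of the same type with $q_p=1$, and the orders of the boundary conditions are preserved. The kernel $c|x-y|^{2d-1}$ of $\K_H$, a finite part if $d<0$, becomes $c|s-t|^{2d-1}\kappa(s,t)$, where
$$
\kappa(s,t)=\bigg(\frac{(x(s)-x(t))^2}{(s-t)^2x'(s)x'(t)}\bigg)^{d-1/2}=1+O\big((s-t)^2\big).
$$
Call the new operator $\K$, and return to the letters $x$, $\psi$, $L$. The equation now reads
\begin{equation}\label{A}
A\psi:=\eps^aL\psi-\K\psi=0\quad\text{on }(0,1).
\end{equation}

Extend $q_0,\dots,q_{p-1}$ to smooth compactly supported functions. Extend $\kappa$ smoothly and symmetrically, so that it equals $1$ on the diagonal, vanishes for $|s-t|\ge2$, and depends only on $s-t$ outside a compact set. Then
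\begin{equation}\label{symb}
\widehat{Au}(z)=\int\mathfrak s(y,z)u(y)e^{-zy}dy,
\end{equation}
where $\mathfrak s$ is smooth, independent of $y$ for large $|y|$, and has the expansion at $z=\infty$
$$
\mathfrak s(y,z)\sim\eps^a(-z^2)^p\Big(1+\sum_{j=2}^{2p}l_j(y)z^{-j}\Big)-(-z^2)^{-d}\Big(1+\sum_{j\ge2}k_j(y)z^{-j}\Big),\qquad l_2=-q_{p-1}.
$$

The operators $L$ and $\K$ preserve $\C$. On the expansion of $V^0$, the operator $A$ acts by the Taylor series of its symbol (see \cite[\S18.2]{Hor}). In the variable $\zeta=\eps z$ this series is
\begin{equation}\label{Am}
\sum_{j\ge0}\frac{\partial_y^j\mathfrak s(0,z)}{j!}(-\partial_z)^j=\eps^{2d}\sum_{m\ge0}\eps^mA_m,\qquad A_m=P_m-(-\zeta^2)^{-d}\widetilde P_m.
\end{equation}
Here $P_0=(-\zeta^2)^p$, $\widetilde P_0=1$ and $A_1=0$. For $m\ge2$, $P_m$ and $\widetilde P_m$ are linear combinations of $\zeta^{2p-j}\partial_\zeta^{m-j}$ and $\zeta^{-j}\partial_\zeta^{m-j}$ respectively, with $2\le j\le m$. The reflection $x\mapsto1-x$ gives similar operators at the other endpoint. We omit the index $\ell$ when it does not matter.

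Expanding $\mathfrak s$ near $z=\pm i\nu$ instead, we get formally
$$
e^{\mp i\nu x}Ae^{\pm i\nu x}=\eps^{2d}\sum_{m\ge1}\eps^mT_m^\pm,\qquad T_1^\pm=\mp ia\partial,\quad T_2^\pm=\mathrm{const}\cdot\partial^2+q_{p-1}+k_2,
$$
where $T_m^\pm$ is a differential operator of order at most $m$. Hence $\sum\eps^mT^\pm_mB=0$ has a unique formal solution with $B(0,\eps)=1$, namely
\begin{equation}\label{B}
B^\pm(x,\eps)=1\mp\frac{i\eps}a\int_0^x(q_{p-1}+k_2)\,dy+\sum_{j\ge2}\eps^jB^\pm_j(x).
\end{equation}

The operator $A_0$ is multiplication by the \emph{structural function} $\Lambda(\zeta)=(-\zeta^2)^p-(-\zeta^2)^{-d}$. To factorize it put, for $\Re\zeta>0$,
$$
Y(\zeta)=\exp\Big(\frac\zeta\pi\int_0^\infty\log\frac{1-t^a}{1-t^2}\,\frac{dt}{t^2+\zeta^2}\Big),\qquad W(\zeta)=\zeta^{-d}Y(\zeta).
$$
For $a<2$ the function $Y$ appears in Kwa\'snicki's solution of the half-line problem for the fractional Laplacian \cite{Kw}. Define real numbers $h_m(r)$, equal to zero for $m<0$, by
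$$
\sum_{m\ge0}h_m(r)t^m=\exp\sum_{k=1}^{2p-1}\frac{\sin kr\omega}{\sin k\omega}\,\frac{t^k}k .
$$

\begin{lem}\label{lem-Y}
The function $Y$ is holomorphic and has no zeros in a sector $|\arg\zeta|<\frac\pi2+\eta$, $\eta>0$. It has an expansion at $0$, starting with $1$, with degrees in $E$ and without logarithms below the degree $k_0a$. Moreover $Y(\zeta)=\zeta^{a/2-1}Y(1/\zeta)$, and
\begin{equation}\label{fact}
\Lambda(\zeta)=-(1+\zeta^2)W(\zeta)W(-\zeta)\ \text{ on }i\Real,\qquad W(\pm i)=\sqrt{a/2}\,e^{\pm i\pi(p-1-d)/4}.
\end{equation}
Up to $o(t^{2p-1})$ as $t\to0$, the function $G(t)=1/((1+t^2)Y(t))$ satisfies
\begin{equation}\label{G}
G(t)=\sum_{m<2p}h_m(\tfrac a2+1)(-t)^m,\qquad(1-it)G(t)=\sum_{m<2p}h_m(\tfrac a2)(-e^{i\omega}t)^m.
\end{equation}
\end{lem}

\begin{proof}
The Poisson formula gives $|Y(i\xi)|^2=(1-|\xi|^a)/(1-\xi^2)$, and the substitution $t\mapsto1/t$ gives the functional equation. These imply \eqref{fact}. Since $\int_0^\infty t^{-s-1}\log|1-t^a|\,dt=\frac\pi s\cot\frac{\pi s}a$, we have
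$$
\int_0^\infty\zeta^{-s-1}\log Y(\zeta)\,d\zeta=\frac{\pi}{2s\cos\frac{\pi s}2}\Big(\cot\frac{\pi s}a-\cot\frac{\pi s}2\Big),\qquad0<\Re s<1.
$$
The difference of cotangents decays exponentially as $|\Im s|\to\infty$. Mellin inversion therefore continues $\log Y$ to the sector, and shifting the contour gives its expansion. The poles lie at integers and multiples of $a$, and are simple unless these coincide. For integer $k<a$, the coefficient of $\zeta^k$ in $\log Y$ is $\sin k(\frac\pi2+\omega)/(k\sin k\omega)$. Formulas \eqref{G} follow by comparing the logarithms of both sides.
\end{proof}

For a Laurent polynomial $F$ we write
\begin{equation}\label{PsiF}
\Psi[F](\zeta)=\frac{F(\zeta)}{(1+\zeta^2)W(\zeta)}=F(\zeta)\zeta^{-p-1}G(1/\zeta).
\end{equation}
Then $\Psi[F]\in\W_+$ and $\Lambda\Psi[F]\in\W_-$.

\subsection{Removal of singularities}
We seek $\widehat\psi(z)$ in the form $\sum_\alpha\eps^{1+\alpha}\big(\Psi^0_\alpha(\eps z)+e^{-z}\Psi^1_\alpha(-\eps z)\big)$. This series is singular at $z=0$ and $z=\pm i\nu$. Near these points it will be replaced by the transforms of a slow part $\sum_\beta\eps^{1+d+\beta}v_\beta$ and of two waves. Coefficients whose indices are outside the stated sets are zero.

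\begin{lem}\label{lem-formal}
Let $F=(F_0,F_1)$ be a pair of polynomials of degree at most $p$. There are functions $\Psi^\ell_\alpha\in\W_+$, $\alpha\in E'$, and distributions $v_\beta\in\C$, $\beta\in E$, supported in $[0,1]$, which are linear in $F$ and polynomial in $\log\eps$, and have the following properties.

\smallskip\noindent
a) $\Psi^\ell_0=\Psi[F_\ell]$, and $\Phi_\alpha:=\sum_mA_m\Psi_{\alpha-m}\in\W_-$ at both endpoints.

\smallskip\noindent
b) $\K v_\beta=Lv_{\beta-a}$ on $(0,1)$.

\smallskip\noindent
c) There are right terms $C^\ell_{\alpha\beta}$ of degree $d+\beta-\alpha$ such that
$$
\Psi^\ell_\alpha(\eps z)\sim\sum_{\beta\in E}\eps^{d+\beta-\alpha}C^\ell_{\alpha\beta}(z)\quad(z\to0),\qquad V^\ell_\beta(z)\sim\sum_{\alpha\in E'}C^\ell_{\alpha\beta}(z)\quad(z\to\infty).
$$
d) The poles of $\Psi^\ell_\alpha$ at $\pm i$ have order at most $\alpha+1$, and
$$
\sum_\alpha\eps^\alpha\Res_{\pm i}\Psi^0_\alpha=\Res_{\pm i}\Psi^0_0,\qquad\sum_\alpha\eps^\alpha\Res_{\mp i}\Psi^1_\alpha=B^\pm(1,\eps)\Res_{\mp i}\Psi^1_0.
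$$
e) At infinity, $\Psi_\alpha=\sum_{k=0}^{2p-1}J_k(\Psi_\alpha)\zeta^{-k-1}+O(|\zeta|^{-2p-\eta})$, with constants $J_k(\Psi_\alpha)$ and $\eta>0$.

\smallskip\noindent
f) For $\alpha,\beta<k_0a$, the coefficients $\Psi_\alpha$ and $v_\beta$ do not contain $\log\eps$.
\end{lem}

\begin{proof}
\emph{Splitting of terms.} Every term of degree $s$ is the sum of a right and a left term. For $s\notin\Z$ this holds because the vectors $(i^s,i^{-s})$ and $(i^{-s},i^s)$ are independent, and the power of the logarithm does not increase. For $s\in\Z$ it reduces to finding a polynomial $f$ with prescribed $f(t+i\pi)-f(t-i\pi)$.

Substitution of c) into either a) or b) leads to the same condition, with the operators written in the variable $z$:
\begin{equation}\label{corner}
\sum_{m\ge0}\Big(P_mC_{\alpha-m,\beta-a}-(-z^2)^{-d}\widetilde P_mC_{\alpha-m,\beta}\Big)\quad\text{is a left term.}
\end{equation}
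Given the other terms, it can always be solved for $C_{\alpha\beta}$: multiply by $(-z)^d$, use $(-z^2)^{-d}=z^{-d}(-z)^{-d}$, and split. We take the solution $0$ when it is available.

We argue by induction on the level $\tau\in E$, separately for each power of $\log\eps$ and for each element of a basis of pairs $F$. Suppose that $\Psi_\alpha$ and $v_\beta$ are constructed for $\alpha,\beta<\tau$, and that the terms $C_{\alpha\beta}$ with $\min(\alpha,\beta)<\tau$ satisfy \eqref{corner}.

\smallskip
\emph{The boundary layer.} Let $0\ne\tau\in E'$. The terms $C_{\tau\beta}$ with $\beta<\tau$ are prescribed. Solve \eqref{corner} for $\beta\ge\tau$, working in the variable $\zeta$. This gives a formal series $\Psi^\circ$ at $0$. Put
$$
g(\zeta)=\frac1{W(-\zeta)}\sum_{m\ge2}A_m\Psi_{\tau-m}.
$$
By \eqref{fact} and \eqref{corner}, the expansion of $g$ at $0$ is $(1+\zeta^2)W\Psi^\circ$ plus left terms. Split the expansion of $g$ at $\infty$ termwise. There are $g_\pm\in\W_\pm$ with these right and left expansions, such that $g_+$ has the principal parts of $g$ at $\pm i$. This is Borel's lemma, with the holomorphic cutoff $\mathrm{const}\int_\zeta^\infty e^{-\sqrt t-1/\sqrt t}\,dt/t$.

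The remainder $g-g_+-g_-$ is a Schwartz function. Split it by the Sokhotski--Plemelj formula and add the two parts to $g_\pm$. Then $g=g_++g_-$, and the expansion of $g_+$ at $0$ has changed by a power series. Set
$$
\Psi_\tau=\frac{g_++c_0+c_1\zeta}{(1+\zeta^2)W},
$$
with $c_0,c_1$ chosen to give the residues in d). Then $\Phi_\tau=W(-\zeta)(g_--c_0-c_1\zeta)\in\W_-$. The expansion of $\Psi_\tau$ at $0$ differs from $\Psi^\circ$ only in the degrees $d+E$. It therefore has the prescribed terms, and it defines the terms $C_{\tau\beta}$ with $\beta\ge\tau$, which satisfy \eqref{corner}. The bound on the order of the poles holds because $A_m$ has order at most $m-2$.

At infinity $g=O(\zeta^{p-2})$, so $\Psi_\tau=O(\zeta^{-1})$. Thus $\sum P_m\Psi_{\tau-m}=\Phi_\tau+O(\zeta^{-1-2d})$. Let $0<\eta<\min(1,1+2d)$. The terms of this sum of degree at least $-\eta$ are both right and left, so they are integer powers of $\zeta$. This proves e).

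\smallskip
\emph{The slow part.} Now the terms $C_{\alpha\tau}$ with $\alpha\le\tau$ are prescribed. Solve \eqref{corner} for $\alpha>\tau$. By Borel's lemma, some $v\in\C$ supported in $[0,1]$ has these expansions at both endpoints. Then $Lv_{\tau-a}-\K v$ has only left terms, so it coincides on $(0,1)$ with a function $f\in C^\infty[0,1]$.

On $(-1,1)$ the Gegenbauer polynomials satisfy
\begin{equation}\label{geg}
\K_H\big[(1-x^2)_+^{-d}C_n^{(1/2-d)}\big]=\frac{\Gamma(n+1-2d)}{n!}\,C_n^{(1/2-d)};
\end{equation}
see \cite{PS} for $d>0$ and \cite{ABBM} for $d<0$. A function is smooth on $[-1,1]$ exactly when its Gegenbauer coefficients decay faster than any power. Undoing the change of variables, we conclude that $\K\tilde v=f$ has a solution $\tilde v\in(x(1-x))^{-d}C^\infty[0,1]$. Put $v_\tau=v+\tilde v$. The added terms are multiples of $z^{d-j}$ with $j\ge1$. They correspond to $\alpha=\tau+j\in E'$ and contribute only left terms to \eqref{corner}. This completes the induction.

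\smallskip
\emph{Logarithms.} The same induction shows that
\begin{equation}\label{nolog}
\begin{gathered}
\text{for $\beta<k_0a$ the term $C_{\alpha\beta}$ has no logarithms, and it vanishes}\\
\text{unless $\beta-\alpha\in\Z+ka$ for an integer $0\le k\le\beta/a$.}
\end{gathered}
\end{equation}
Indeed, the corrections made in both steps have this property. Solving \eqref{corner} can create a logarithm only if $\beta-\alpha\in\Z$. In that case $C_{\alpha-m,\beta-a}=0$, since otherwise $(k+1)a\in\Z$ with $1\le k+1<k_0$. The remaining known terms are already left, so the chosen solution is $0$. Finally, $\log\eps$ arises only from $\log\zeta=\log z+\log\eps$ in the prescribed terms, and at level $\tau$ these have $\beta\le\tau$. This proves f).
\end{proof}

\subsection{Inversion of the Laplace transform}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\iota\in\{0,\pm1\}$ and $\eps^{-1/4}\le R\le\eps^{-3/4}$, let $\Pi_\iota$ be the multiplier $\chi(|z-i\iota\nu|/R)$, and let $\Pi'=1-\sum_\iota\Pi_\iota$. Denote by $r$ the distance from $z$ to $\{0,\pm i\nu\}$.

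In the next lemma, a \emph{combination} is a finite linear combination of fixed elements, with coefficients $O(\eps^{-C_N})$.

\begin{lem}\label{lem-glue}
Let $e^{-i\iota\nu x}v^\iota$ be combinations of elements of $\C$. Let $w^0(x)$ and $w^1(1-x)$ be the inverse Laplace transforms of combinations of functions $\Psi(\eps z)$. Assume one of the following:

\emph{(I)} all $\Psi\in\W_+$, and the $v^\iota$ are supported in $[0,1]$;

\emph{(II)} all $\Psi\in\W_-$, and the $v^\iota$ vanish on $(0,1)$.

\noindent Put $w=w^0+w^1$, and suppose that $\widehat w-\widehat{v^\iota}$ is uniformly negligible for $\eps^{-1/4}\le|z-i\iota\nu|\le2\eps^{-3/4}$. Define
\begin{equation}\label{glue}
u=\sum_\iota\Pi_\iota v^\iota+\Pi'w.
\end{equation}
Then $u-\sum v^\iota$ on $\{\operatorname{dist}(x,\{0,1\})\ge\sqrt\eps\}$, and $u-w^\ell$ on $\{|x-\ell|\le2\sqrt\eps\}$, are smooth and negligible in $C^k$, for every fixed $k$.
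\end{lem}

\begin{proof}
Changing $R$ changes $\widehat u$ by a negligible function supported in $|z|\le2\nu$. So we may choose $R$ freely.

The transform of $\Pi'w^\ell$ is $e^{-\ell z}S(z)$, where $S$ is supported in $r\ge R$ and $|S^{(j)}|\le c_j\eps^{-C_N}r^{C_N-j}$ for all $j$. The transform of $(1-\Pi_\iota)v^\iota$ is a sum of two such functions, with $|z-i\iota\nu|$ in place of $r$. Repeated integration by parts shows that the inverse transform of each of these functions is $O(\eps^\infty)$, with all derivatives, where $R|x-\ell|\ge\eps^{-1/8}$. The choice $R=\eps^{-3/4}$ gives the first claim.

Now take $R=\eps^{-1/4}$ and, by symmetry, $\ell=0$. For $|x|\le2\sqrt\eps$,
$$
u-w^0=\sum_\iota e^{i\iota\nu x}y_\iota(x)+O(\eps^\infty),\qquad y_\iota=e^{-i\iota\nu x}\Pi_\iota(v^\iota-w^0).
$$
The transform of $y_\iota$ is a distribution of finite order, polynomially bounded in $\nu$ and supported in $|z|\le2R$. Hence $|y_\iota^{(j)}|\le c_j\eps^{-C_N}R^j$. Since $R|x|\le2\eps^{1/4}$, we may replace $y_\iota$ by its Taylor polynomial of sufficiently high degree, independent of $\eps$, with an error negligible in $C^k$. Regard it as a polynomial in $x/\sqrt\eps$.

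On one of the intervals $\pm[\sqrt\eps,2\sqrt\eps]$, both $w^0$ and the $v^\iota$ vanish. There $u-w^0$ is negligible by the first claim. Since $\nu\sqrt\eps\to\infty$, the three modulated polynomials are asymptotically orthogonal on this interval. Hence all their coefficients are negligible, which proves the second claim.
\end{proof}

The waves leaving the two endpoints agree if $\Res_{\mp i}\Psi^1_0=e^{\pm i\nu}c_\pm$, where $c_\pm:=\Res_{\pm i}\Psi^0_0$. By \eqref{fact} and \eqref{PsiF}, this means
\begin{equation}\label{adm}
F_0(-i)=-e^{i\theta}F_1(i),\qquad F_1(-i)=-e^{i\theta}F_0(i),\qquad\theta=\nu-\tfrac\pi2(p-1-d).
\end{equation}
Let $\F_\nu$ be the $2p$-dimensional space of such pairs $F$.

Denote by $w^\ell_\alpha(y)$, $y>0$, the inverse Laplace transform of $\Psi^\ell_\alpha$. By Lemma \ref{lem-formal}\,e), it belongs to $W^{2p,1}_{\rm loc}[0,\infty)$, and its $k$-th derivative at $0$ is $J_k(\Psi^\ell_\alpha)$ for $k<2p$. By c) and d), it is $O(y^\alpha)$ at infinity, together with its derivatives.

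\begin{lem}\label{lem-approx}
For $F\in\F_\nu$ with $|F|=1$, there is $u\in W^{2p,1}(0,1)$ such that $Au$ is negligible in $L^1(0,1)$ and, up to errors negligible in $C^{2p-1}$,
\begin{equation}\label{zones}
u(x)=\begin{cases}
\displaystyle\sum_\pm c_\pm e^{\pm i\nu x}B^\pm(x,\eps)+\sum_{\beta<N}\eps^{1+d+\beta}v_\beta(x),&\sqrt\eps\le x\le1-\sqrt\eps,\\[12pt]
\displaystyle\sum_{\alpha<N}\eps^\alpha w^\ell_\alpha\big(|x-\ell|/\eps\big),&|x-\ell|\le2\sqrt\eps.
\end{cases}
\end{equation}
Here $B^\pm$ is also truncated at level $N$.
\end{lem}

\begin{proof}
\emph{Matching.} Let $w^\ell$ be the truncated boundary layers, and let $v^0$ be the truncated slow part. Expand $\sum\eps^{1+\alpha}\Psi^0_\alpha(\eps z)$ in powers of $z\mp i\nu$. The negative powers form the transform of a formal Taylor series $b(x,\eps)$ at $x=0$. Since the $\Phi_\alpha$ have no poles at $\pm i$, this series solves $\sum\eps^mT^\pm_mb=0$. By d), $b(0,\eps)=c_\pm$. So $b$ is the Taylor series of $c_\pm B^\pm$. By d) and \eqref{adm}, the same holds at $x=1$. The nonnegative powers are transforms of derivatives of delta functions at the endpoints. Add these to $c_\pm B^\pm1_{[0,1]}$, truncate at $\eps^N$ and multiply by $e^{\pm i\nu x}$. This defines $v^{\pm1}$.

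Near $i\iota\nu$, the functions $\widehat w$ and $\widehat{v^\iota}$ are now truncations of the same double series. Its term of level $\alpha$ in $w$ and level $\beta$ in $v^\iota$ is $O(\eps^{-C}r^{-\alpha}(\eps r)^\beta)$. Therefore
\begin{equation}\label{overlap}
\widehat w-\widehat{v^\iota}=O(\eps^{N/4-C}),\qquad\tfrac12\eps^{-1/4}\le|z-i\iota\nu|\le4\eps^{-3/4}.
\end{equation}
Define $u$ on $\Real$ by \eqref{glue}. Case (I) of Lemma \ref{lem-glue} gives \eqref{zones}. It also shows that $u$ is a function, negligible in $C^1$ outside $[0,1]$. Since $\K$ has order $-2d<1$, it maps $BV_{\rm loc}$ continuously to $L^1_{\rm loc}$. So restricting $u$ to $[0,1]$ changes $Au$ negligibly in $L^1(0,1)$, and it suffices to estimate $Au$ before the restriction.

\smallskip
\emph{The residual.} Apply $A$ formally to the series for $v^\iota$ and $w^\ell$, and truncate the results at level $N$. Denote them by $\tilde v^\iota$ and $\tilde w^\ell$. The $\tilde v^\iota$ vanish on $(0,1)$ by b) and \eqref{B}. The $\tilde w^\ell$ are built from the functions $\Phi_\alpha\in\W_-$.

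By \eqref{symb}, $\widehat{Au}(z)$ is a multiple of $\widehat u(z)$ plus the integral of $\widehat u(z-i\xi)$ against a kernel which is rapidly decreasing in $\xi$. The multiple and the kernel are $O((1+|z|)^{2p})$. In view of \eqref{overlap}, we may thus replace $\widehat u$ by $\widehat{v^\iota}$ when $|z-i\iota\nu|\le2\eps^{-3/4}$, and by $\widehat w$, integrated over $|\xi|\le r/2$, when $r\ge\eps^{-1/4}$.

In the first region, the formal term of level $\beta$ is $O(\eps^{-C}(\eps+\eps r)^\beta)$, and so is the remainder of the Taylor expansion of $\mathfrak s$ at that order. Hence $\widehat{Au}$ equals the transform of $\tilde v^\iota$ up to a negligible error.

In the second region, expand $\Psi_\alpha(\eps(z-i\xi))$ in $\xi$, and $\mathfrak s$ in $1/z$, to a high order $j$. The remainder is $O(\eps^{-C_N}r^{C_N-j})$, and the main part is given by \eqref{Am}. Up to an error negligible in $L^1\cap L^\infty$, we obtain the transform of $\tilde w^0+\tilde w^1$, plus finitely many excess terms
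$$
\eps^{1+2d+\alpha+m}(A_m\Psi_\alpha)(\eps z),\qquad\alpha+m\ge N,
$$
and their analogues at $x=1$. For $|z|\le3\nu$ the excess terms are $O(\eps^{-C}r^{-\alpha-m})$, which is negligible. For $|\zeta|\ge2$, e) shows that $A_m\Psi_\alpha$ is a polynomial plus a symbol of negative order. The inverse transform of this high frequency part is integrable on $(0,\infty)$. So the excess terms, cut off by $\Pi'$, are negligible in $L^1(0,1)$.

The two descriptions of $\widehat{Au}$ show that $\tilde v^\iota$ and $\tilde w^\ell$ satisfy case (II) of Lemma \ref{lem-glue}. They also show that $Au$ differs from the corresponding sum \eqref{glue} negligibly in $L^1(0,1)$. By that lemma, the sum is negligible on $(0,1)$.
\end{proof}

\subsection{An equivalent formulation of the eigenproblem}
The following estimate uses Rellich's multiplier $x\partial$.

\begin{lem}\label{lem-solv}
For small $\eps$, the operator $A:W^{2p,1}(0,1)\to L^1(0,1)$ has a kernel of dimension $2p$, and every $f$ has a preimage of norm $O(\eps^{-C})\|f\|_{L^1}$.
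\end{lem}

\begin{proof}
For real $\phi\in C_c^\infty(0,1)$ put $\|\phi\|_\eps^2=\eps^a\|\phi^{(p)}\|_{L^2}^2+\|\phi\|^2_{H^{-d}(\Real)}$. We have $2\langle A\phi,x\phi'\rangle=\langle([A,x\partial]-A)\phi,\phi\rangle$. The symbol of the last operator is
$$
(2p-1)\eps^a\xi^{2p}+(2d+1)|\xi|^{-2d},
$$
up to terms of orders lower by two. Both coefficients are positive. Estimating the lower terms by interpolation, we get
\begin{equation}\label{rellich}
c\|\phi\|_\eps^2\le\eps^{-a/2}\|A\phi\|_{L^2(0,1)}\|\phi\|_\eps+\|\phi\|^2_{H^{-d-1}}.
\end{equation}

We claim that $\|\phi\|_\eps\le C\eps^{-a/2}\|A\phi\|_{L^2(0,1)}$ for small $\eps$. Otherwise there is a sequence with $\eps\to0$, $\|\phi\|_\eps=1$ and $\eps^{-a/2}\|A\phi\|\to0$. A subsequence converges weakly in $H^{-d}$ to a limit $\phi_*$ supported in $[0,1]$. By \eqref{rellich} and compactness of the embedding, $\phi_*\ne0$. But $\eps^aL\phi\to0$ as distributions, so $\K\phi_*=0$ on $(0,1)$. Hence $\langle\K\phi_*,\phi_*\rangle=0$, which contradicts the positivity of $\K_H$.

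For $f\in L^1$ the claim gives $|\langle f,\phi\rangle|\le C\eps^{-a}\|f\|_{L^1}\|A\phi\|_{L^2(0,1)}$. By the Hahn--Banach theorem, $A\psi=f$ has a distributional solution with $\|\psi\|_{L^2(0,1)}\le C\eps^{-a}\|f\|_{L^1}$. Then $L\psi\in H^{-1}(0,1)$, so $\psi\in H^1(0,1)$. Consequently $\K\psi\in L^1$ and $\psi\in W^{2p,1}$. Each step loses a fixed power of $\eps$. Finally, $\K:W^{2p,1}\to L^1$ is compact. So $A$ is a surjective operator with the same index $2p$ as $L$.
\end{proof}

\begin{prop}\label{prop-fs}
For large $N$ and $\nu$, there is a linear bijection $F\mapsto\psi_F$ from $\F_\nu$ onto the space of solutions of \eqref{A} in $W^{2p,1}(0,1)$. For $|F|=1$, the solution $\psi_F$ is given by \eqref{zones}, up to errors negligible in $C^{2p-1}$. In particular, up to negligible errors,
\begin{equation}\label{jets}
\eps^k\partial_\ell^k\psi_F(\ell)=\sum_{\alpha<N}\eps^\alpha J_k(\Psi^\ell_\alpha),\qquad k<2p.
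\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem-approx} to an orthonormal basis of $\F_\nu$, and remove the residuals by Lemma \ref{lem-solv}. By \eqref{PsiF}, the numbers $J_0,\dots,J_p$ of $\Psi[F_\ell]$ determine $F_\ell$. So \eqref{jets} shows that the map is injective. The two spaces have the same dimension.
\end{proof}

\subsection{Properties of the algebraic system}
Multiply each boundary condition of order $k$ by $\eps^k$ and substitute \eqref{jets}. This gives $2p$ linear equations for the $2p+2$ coefficients of $F$. At $\eps=0$ they say that the numbers $J_k(\Psi[F_\ell])$ satisfy the leading parts of the conditions. Denote the space of such pairs $F$ by $\mathcal N$.

Define
$$
\Omega(\Psi,\widetilde\Psi)=(-1)^{p+1}\sum_{k=0}^{2p-1}(-1)^kJ_k(\Psi)J_{2p-1-k}(\widetilde\Psi).
$$
This is the coefficient of $1/\zeta$ in the expansion of $-\Lambda(\zeta)\Psi(\zeta)\widetilde\Psi(-\zeta)$ at infinity. So, by \eqref{fact}, for Laurent polynomials of degree at most $p$,
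\begin{equation}\label{green}
\Omega\big(\Psi[F],\Psi[\widetilde F]\big)=\frac{F(i)\widetilde F(-i)-F(-i)\widetilde F(i)}{2i}+\Res_0\frac{F(\zeta)\widetilde F(-\zeta)}{1+\zeta^2}.
\end{equation}
In the variables $\eps^k\partial_\ell^k\psi(\ell)$, the boundary form in Green's formula for $\eps^{2p-1}L$ tends, up to sign, to the sum of $\Omega$ over the two endpoints. By self-adjointness, this sum vanishes on data satisfying the leading parts of the conditions.

\begin{lem}\label{lem-S}
The map $F\mapsto F(-i)=(F_0(-i),F_1(-i))$ is a bijection from $\mathcal N$ onto $\mathbb C^2$. The matrix $S$ defined by $F(i)=SF(-i)$ is unitary, and $\det S=e^{2i\omega(\varkappa-p(p-1))}$.
\end{lem}

\begin{proof}
Formula \eqref{green}, applied to $F\in\mathcal N$ and the pair with conjugate coefficients, gives $|F(i)|=|F(-i)|$.

Suppose that $F(-i)=0$. Then the functions $\Psi=\Psi[F_\ell]$ have no poles at $\pm i$. Put $\Psi^*(\zeta)=\overline{\Psi(-\bar\zeta)}$ and $\Phi=\Lambda\Psi$. The function $g=\sum_\ell\zeta\Psi'\Phi^*$ is holomorphic in the right half-plane. Since $\zeta\Lambda'=2p\Lambda+a(-\zeta^2)^{-d}$, on $i\Real$ we have
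$$
g+a|\zeta|^{-2d}\sum_\ell|\Psi|^2=\sum_\ell(\zeta\Phi'-2p\Phi)\Psi^*,
$$
and the right side is holomorphic in the left half-plane. Both holomorphic functions are bounded near $0$. Each leading part involves derivatives of one order only, so the numbers $J_k(\zeta\Psi')=-(k+1)J_k(\Psi)$ also satisfy the leading conditions. Hence the coefficient of $1/\zeta$ in $g$ vanishes. Both functions thus equal the same polynomial plus $O(|\zeta|^{-1-\eta})$. Subtract the polynomial and integrate over $i\Real$. Cauchy's theorem gives $\sum_\ell\int|\zeta|^{-2d}|\Psi|^2=0$, so $F=0$. As $\dim\mathcal N\ge2$, the map is bijective and $S$ is unitary.

Let $\Delta(\xi)$ be the determinant of the $2p$ leading conditions together with the functionals $F_0(\xi)$ and $F_1(\xi)$. Then $\det S=\Delta(i)/\Delta(-i)$ and $\Delta(-i)=\overline{\Delta(i)}$. Pass from the monomials to the basis $1$, $(\zeta-i)\zeta^j$, $0\le j<p$. This change has determinant $1$, and it reduces $\Delta(i)$ to a $2p\times2p$ minor. By \eqref{G} and \eqref{PsiF},
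\begin{equation}\label{entries}
J_k\big(\Psi[(\zeta-i)\zeta^j]\big)=(-e^{i\omega})^{k+j+1-p}\,h_{k+j+1-p}(\tfrac a2).
\end{equation}
Taking the phase factors out of the rows and columns shows that $\Delta(i)$ is a real multiple of $e^{i\omega(\varkappa-p(p-1))}$. (For almost separated conditions, such a phase factor was found in \cite[Lemma 2]{CKNR}.)
\end{proof}

\subsection{Asymptotic analysis}\label{sec-as}
By Lemma \ref{lem-S}, the $2p$ formal equations given by the boundary conditions can be solved for $F$ in terms of $t=F(-i)$. The solution is a series with exponents in $E'$, because $E'$ is closed under addition. Conditions \eqref{adm} become $t=e^{i\nu}U(\eps)t$, with a series $U$ of the form stated in the theorem. It has no logarithms below the level $k_0a$, and
$$
U_0=-e^{-i\pi(p-1-d)/2}\begin{pmatrix}0&1\\1&0\end{pmatrix}S.
$$
This matrix is unitary, with determinant $e^{-i(\mu_0+\mu_1)}$. Its eigenvalues can therefore be written as $e^{-im_0}$ and $e^{-im_1}$, for some $|\vartheta|\le\frac\pi2$. For separated conditions $S$ is diagonal, so $\operatorname{tr}U_0=0$ and $\vartheta=0$.

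By Proposition \ref{prop-fs}, every eigenfunction with large $\nu$ has the form $\psi_F$. If $|t|=1$, then $F$ is given by the above series up to a negligible error, and
\begin{equation}\label{quant}
\big(I-e^{i\nu}U^N(1/\nu)\big)t\quad\text{is negligible.}
\end{equation}
Since $U^N=U_0+O(\eps)$, we get $\nu=m_j+O(\eps)$ for some $j$. Moreover, $t$ is within $O(\eps)$ of the corresponding eigenspace of $U_0$.

The operator $L$ with its boundary conditions is generated by a form $\mathfrak a$. This form is $\sum_j\int q_j|\psi^{(j)}|^2$ plus a quadratic form in the boundary derivatives of orders less than $p$. Its domain $V$ satisfies $H^p_0\subset V\subset H^p$ and is defined by the conditions of orders less than $p$. By \eqref{zones}, for $k\le p$ the functions $\eps^k\psi_F^{(k)}$ are bounded, and in the interior zone they equal $\sum_\pm(\pm i)^kc_\pm e^{\pm i\nu x}+o(1)$. Hence two eigenfunctions attached to the same point $m_j$ satisfy
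\begin{equation}\label{orth}
\eps^{2p}\mathfrak a(\psi,\tilde\psi)=\frac{\langle t,\tilde t\rangle}{2a}+o(1).
\end{equation}
Eigenfunctions can be chosen $\mathfrak a$-orthogonal. So the number of eigenvalues near $m_j$ does not exceed the multiplicity of $m_j$ in the sequence $(m_n)$. Thus $\nu_n=m_{j(n)}+O(n^{-1})$ for large $n$, with strictly increasing $j(n)$. In particular,
\begin{equation}\label{shift}
\nu_n\le\pi n+O(1)\quad\Longrightarrow\quad\nu_n=m_{n+l}+O(n^{-1})\ \text{ for some fixed }l\in\Z.
\end{equation}

In the next subsection we show that \eqref{shift} applies, with $l=0$. Granting this, we finish the proof.

Let $|\vartheta|<\frac\pi2$. The eigenvalues of $U_0$ are then simple. By \eqref{quant}, $e^{-i\nu_n}$ differs negligibly from the eigenvalue of $U^N(\eps)$ near $e^{-im_n}$, which is an analytic function of the entries. Consequently $\nu_n-m_n$ has an expansion in the powers $\eps^\alpha$, $\alpha\in1+E$, with coefficients polynomial in $\log\eps$ and depending on the parity of $n$. Repeated substitution of $\eps=1/\nu_n$ gives part 2. Part 1 follows from \eqref{quant} and Rouch\'e's theorem, since the zeros of $\det(I-e^{i\nu}U_0)$ are simple.

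Let $|\vartheta|=\frac\pi2$, so that $U_0$ is scalar. Near each large $m_j$ there are two eigenvalues $\nu',\nu''$, whose vectors $t',t''$ are almost orthonormal by \eqref{orth}. In the disc $|\nu-m_j|\le j^{-1/2}$, the matrix $D(\nu)=I-e^{i\nu}U^N(1/\nu)$ has derivative $-iI+o(1)$. So, by \eqref{quant}, up to a negligible error,
$$
\det D(\nu)\det[t',t'']=\det[D(\nu)t',D(\nu)t'']=-(\nu-\nu')(\nu-\nu'')\big(\det[t',t'']+o(1)\big).
$$
Rouch\'e's theorem gives part 1 in this case too.

\subsection{Enumeration alignment}
\emph{The model problem.} Let $L=(-1)^p\partial^{2p}$ and $V=H_0^p$, so that $m_n=\pi(n+\frac{p-1-d}2)$. For the ordinary problem, with $d=0$, the corresponding numbers are $\nu_n^\circ=\pi(n+\frac{p-1}2)+o(1)$; see \cite[Theorem 7.1]{NN}.

By H\"older's inequality, the function $s\mapsto\log\int|\xi|^s|\widehat\psi(i\xi)|^2d\xi$ is convex. The number $\log\nu_n$ is the $n$-th min--max value of the slope of its chord over $[-2d,2p]$. The slope increases with either end of the chord.

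If $d>0$, this slope lies between the slopes over $[-2,2p-2]$ and $[0,2p]$. On the subspace $\int\psi=0$, of codimension one, the first of these is the slope over $[0,2p]$ for the primitive of $\psi$, which belongs to $H_0^p$. Hence $\nu^\circ_{n-1}\le\nu_n\le\nu_n^\circ$.

If $d<0$, it lies between the slopes over $[0,2p]$ and $[2,2p+2]$. Taking as test functions the primitives of functions from $H^p_0$ with zero mean, we get $\nu^\circ_n\le\nu_n\le\nu^\circ_{n+1}$. In both cases \eqref{shift} applies, and the bounds force $l=0$.

\smallskip
\emph{Variable coefficients.} Keep $V=H^p_0$, and join the original operator $L$ to the model one by a line segment. All the constructions above can be made uniformly on this compact smooth family. Indeed, Borel's lemma can be applied with common cutoffs, the solution operator given by \eqref{geg} is continuous on $C^\infty$, and the parameter may vary along the sequence in the proof of Lemma \ref{lem-solv}. So, for large $n$, none of the problems on the segment has an eigenvalue at $\nu=m_n\pm\frac\pi2$. Since $\nu_n$ is continuous in the parameter, $l=0$ along the whole segment.

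\smallskip
\emph{General conditions.} Join $H^p_0$ to $V$ by a chain of subspaces, each of codimension one in the next, and restrict $\mathfrak a$ to them. Each restriction defines a real self-adjoint problem. The eigenvalues of consecutive problems interlace, so \eqref{shift} applies to all of them. Interlacing also shows that
$$
\lim_{n\to\infty}\Big(\frac{\nu_n+\nu_{n+1}}2-\pi\big(n+\tfrac12\big)\Big)=\mu_0+\pi l
$$
decreases at each step by a number from $[0,\pi]$.

Let $n_k$ be the number of conditions of order $k$. The vanishing of $\sum_\ell\Omega$ gives $n_k+n_{2p-1-k}\ge2$, and equality holds since $\sum n_k=2p$. At each step exactly one $n_k$ with $k<p$ decreases by one. So $\varkappa$ increases by $2p-1-2k$, and $\mu_0$ decreases by $\omega(2p-1-2k)\in(0,\pi)$. Hence $l$ does not change. This completes the proof of Theorem \ref{thm-gen}. \qed

\section{Proof of Theorem \ref{thm-sde}}\label{sec-sde}

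\subsection{The eigenvalues}
Write \eqref{sde} as $PX=\dot B^H$, where $P=\sigma^{-1}(\partial^p+b_1\partial^{p-1}+\dots+b_p)$. The formal adjoint $P^*$ maps $V=\{\psi\in H^p:\psi^{(k)}(1)=0,\ k<p\}$ bijectively onto $L^2(0,1)$. For $\varphi=P^*\psi$ we have $\int X\varphi\,dt=\int\psi\,dB^H$. So \eqref{eig} is equivalent to \eqref{gen}, with $L=PP^*$, $\gamma=c_H/\lambda$ and
\begin{equation}\label{bc}
(P^*\psi)^{(k)}(0)=0,\qquad\psi^{(k)}(1)=0,\qquad k<p.
\end{equation}
These conditions are separated, $\varkappa=p(2p-1)$ and $q_p=\sigma^{-2}$. Then $\mu_n$ in \eqref{mugen} reduces to \eqref{mu}, and part 1 follows from Theorem \ref{thm-gen}.

\subsection{The eigenfunctions}
We work in the variables of Section \ref{sec-lap}. The leading conditions at $1$ force $F_1$ to be a constant, equal to $J_p(\Psi[F_1])$. This constant is nonzero, because $U_0$ has zero diagonal. So we may normalize the eigenfunction $\psi=\psi_F$ by $\eps^p\partial_1^p\psi(1)=1$. It is then real, since the eigenvalue is simple for large $n$.

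By \eqref{quant}, $t$ differs negligibly from an eigenvector of $U^N(\eps)$ with a simple eigenvalue. Hence $F$ has an expansion with exponents in $E'$, whose coefficients depend on the parity of $n$. At the leading order $F_1=1$ and $|t|^2=2$.

Substitute this expansion into \eqref{zones} and apply $\eps^pP^*$, which has order $p\le2p-1$. In the boundary zones, expand the coefficients of $P^*$ in Taylor series. In every zone, terms of total level $\alpha$ are $O(\eps^{\alpha/2-C})$, so the series can be rearranged. We obtain expansions of the required form for $\eps^pP^*\psi$. By \eqref{fact} and \eqref{adm}, the leading interior term of $\eps^p(-\partial)^p\psi$ is
$$
\sqrt{2/a}\,\cos\big(\nu(1-s)+\tfrac\pi8(a-2)\big).
$$
The coefficient of $(-\partial)^p$ in the transformed $P^*$ is a positive constant times $\sigma^{1/a}$.

It remains to expand the squared norm of $\eps^pP^*\psi$, which is a constant multiple of $\eps^{2p}\mathfrak a(\psi,\psi)=\eps^{2p}\nu^a\langle\K\psi,\psi\rangle$. Let $\delta=\eps^M$ and $\tilde\nu=\nu+\delta$. Add a linear polynomial to $F_1$, so that its values at $\mp i$ are multiplied by $e^{\pm i\delta}$. This gives an element of $\F_{\tilde\nu}$. Let $\tilde\psi$ be the corresponding solution. For $N$ large in terms of $M$, \eqref{zones} gives $\tilde\psi-\psi=O(\eps^{M-C})$ uniformly. Green's formula reads
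$$
(\tilde\nu^a-\nu^a)\langle\K\psi,\tilde\psi\rangle=\langle\psi,L\tilde\psi\rangle-\langle L\psi,\tilde\psi\rangle.
$$
The right side depends only on boundary data. By \eqref{jets}, up to a negligible error it equals $\eps^{1-2p}\mathcal G(\delta)$. Here $\mathcal G$ is an explicit smooth function with bounded second derivative, $\mathcal G(0)=0$, and $\mathcal G'(0)$ has an expansion with exponents in $E'$. Dividing by $\delta$ gives
$$
\eps^{2p}\mathfrak a(\psi,\psi)=a^{-1}\mathcal G'(0)+O(\eps^{M-C}).
$$
So the squared norm has a complete expansion. By \eqref{orth}, the left side tends to $1/a$. Dividing by the norm proves parts 2 and 3. \qed

\section{Proof of Theorem \ref{thm-coef}}

Now $s(x)=x$, and $\K$ can be taken to be a convolution, which agrees with $\K_H$ on $[0,1]$. We substitute the expansion of $F$ from Section \ref{sec-sde} into the series of Lemma \ref{lem-formal}, and keep the notation $\Psi^\ell_\alpha$, $v_\beta$ for the resulting coefficients. From now on $F_\ell$ denotes the leading polynomial, so $\Psi^\ell_0=\Psi[F_\ell]$ and $F_1=1$.

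\subsection{The leading boundary layer}

\begin{lem}\label{lem-F}
We have $F_0(i)=(-1)^{n-1}e^{i\omega p^2}$, $F_0(0)=(-1)^{n-1}\rho$ and $J_{p-1}(\Psi^0_0)^2=1-\rho^2$.
\end{lem}

\begin{proof}
The first formula is \eqref{adm} with $\theta=\pi n-\omega p^2$. For a partition $\kappa$ put $s_\kappa(r)=\det\big(h_{\kappa_j-j+k}(r)\big)_{j,k}$. If all hook lengths are less than $2p$, the hook--content formula \cite[I.3, Examples 1 and 3]{Mac} states that
$$
s_\kappa(r)=\prod\frac{\sin(r+c)\omega}{\sin h\omega}.
$$
The product is over the cells of $\kappa$, with contents $c$ and hook lengths $h$.

The leading conditions at $0$ are $J_p=\dots=J_{2p-1}=0$. By Cramer's rule, the value of any linear functional on $F_0$ is proportional to its determinant with these $p$ functionals. We use \eqref{entries} and its analogue for $G$ from \eqref{G}. With a common constant $c_*$,
$$
F_0(i)=c_*e^{i\omega p^2}s_{(p^p)}(\tfrac a2),\qquad F_0(0)=c_*s_{(p^p)}(\tfrac a2+1),\qquad J_{p-1}=\pm c_*s_{((p-1)^{p+1})}(\tfrac a2+1).
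$$
Note that $\sin(\frac a2+c)\omega=\cos c\omega>0$ for $|c|<p$. The ratio of the second Schur function to the first telescopes to $\cos p\omega=\rho$. In the third, the numbers $c+1$ are the contents of the square with one $0$ removed, and the hook lengths are those of the square with one $p$ removed. So its ratio to the first is $\sin p\omega$.
\end{proof}

For the integrated f.B.m., $\int_0^1P^*\psi\,dx=\pm\psi^{(p-1)}(0)$. The lemma and \eqref{jets} thus give the last claim of the theorem.

\subsection{The third term}
The function $w=(x(1-x))_+^{-d}$ has a constant image on $(0,1)$ by \eqref{geg}. By homogeneity, $\K_H(xw'+2dw)=x(\K_Hw)'=0$ there. Hence $\K$ annihilates on $(0,1)$ the distributions
$$
u_0=x^{-d-1}(1-x)^{-d}/\Gamma(-d),\qquad u_1(x)=u_0(1-x).
$$
It follows that $v_0=F_0(0)u_0+F_1(0)u_1$. Indeed, the difference has terms of degree at most $d-1$, so it lies in $H^{-d}$, and it is annihilated by the positive operator $\K$. The coefficient of $z^{d-1}$ in $V_0^\ell$ is therefore
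\begin{equation}\label{fl}
f_\ell=-d^2F_\ell(0)-dF_{1-\ell}(0).
\end{equation}

Since $A_1=0$, the function $(1+\zeta^2)W\Psi^\ell_1$ continues holomorphically to $\mathbb C\setminus\{0\}$. By c) and e) of Lemma \ref{lem-formal}, $\Psi^\ell_1=\Psi[\dot F_\ell]$, where $\dot F_\ell$ is $f_\ell/\zeta$ plus a polynomial of degree at most $p$. Its coefficients are real, since $\psi$ is real. By d), \eqref{B} and \eqref{adm},
$$
(F_1+\eps\dot F_1)(-i)=-e^{i\theta}\Big(1-\frac{i\eps}a\int_0^1q_{p-1}\Big)(F_0+\eps\dot F_0)(i)+o(\eps).
$$
Take the arguments of both sides, recall that $|F_\ell(i)|=1$, and apply \eqref{green}:
\begin{equation}\label{Q1}
Q_1-\frac1a\int_0^1q_{p-1}=-\sum_\ell\Im\big\{\dot F_\ell(i)F_\ell(-i)\big\}=\sum_\ell f_\ell F_\ell(0)-\sum_\ell\Omega(\Psi^\ell_1,\Psi^\ell_0).
\end{equation}

By \eqref{fl} and Lemma \ref{lem-F}, $\sum f_\ell F_\ell(0)=2(-1)^nd\rho-d^2(1+\rho^2)$. At $\ell=1$ the form $\Omega$ vanishes by \eqref{bc}. At $\ell=0$, \eqref{bc} gives $J_{p+k}(\Psi_1^0)=b_1(0)J_{p+k-1}(\Psi_0^0)$ for $0\le k<p$. Therefore
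$$
\Omega(\Psi^0_1,\Psi^0_0)=-b_1(0)J_{p-1}(\Psi_0^0)^2=-b_1(0)(1-\rho^2).
$$
Finally, integration by parts in $\|P^*\psi\|^2$ gives $q_{p-1}=b_1^2-2b_2+(2p-1)b_1'$. The next exponent in \eqref{nuexp} is $2$, and it carries no logarithm since $2<k_0a$. This proves part 1.

\subsection{The first fractional term}
Let all $b_j=0$. Then $A_m=0$ for $m\ge1$, $B^\pm=1$, and the boundary conditions coincide with their leading parts. All elements of $E'$ below $1+a$ are integers, so the level $1+a$ enters the previous computation linearly. As in \eqref{Q1},
$$
Q_{1+a}=\tilde f_0F_0(0)+\tilde f_1F_1(0),
$$
where $\tilde f_\ell$ is the coefficient of $z^{d-1}$ in $V^\ell_a$. By \eqref{nolog}, the other terms of $V_a^\ell$ have degrees $d+a-j$ and $d-2-j$, with integer $j\ge0$.

Write $\K v_a-Lv_0=g_-+g_+$ and $\K v_0=g^0_-+g^0_+$, with the summands supported in $(-\infty,0]$ and $[1,\infty)$ respectively. Since $\K$ is a symmetric convolution, for small $h>0$
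$$
\langle Lv_0,v_0(\cdot+h)\rangle=-\langle g_-,v_0(\cdot+h)\rangle+\langle v_a,g^0_+(\cdot+h)\rangle.
$$
Each summand on the right is a convolution of two distributions supported in $[0,\infty)$. Its expansion as $h\to0$ is obtained by multiplying the expansions of the transforms. The only product of degree $-1$ is $\tilde f_\ell F_\ell(0)/z$, with $\ell=0$ and $\ell=1$ respectively. So $Q_{1+a}$ is the constant term in the expansion of the left side, which is the finite part integral
$$
Q_{1+a}=\frac1{2\pi}\,\mathrm{f.p.}\!\int_\Real\xi^{2p}|\widehat v_0(i\xi)|^2d\xi.
$$

We have $u_0+u_1=(x(1-x))^{-d-1}/\Gamma(-d)$ and $u_0-u_1=w'/\Gamma(1-d)$. Their transforms have squared moduli $\pi|\xi|^{2d+1}\mathsf J^2_{-d\mp1/2}(|\xi|/2)$, where $\mathsf J$ is the Bessel function. The cross term vanishes by parity. We use the Weber--Schafheitlin integral \cite[\S13.41]{Wat}, continued analytically in its parameters:
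$$
\mathrm{f.p.}\!\int_0^\infty\xi^{a+1}\mathsf J_r^2(\xi/2)\,d\xi=\frac{2^{2a+3}\,\Gamma(-1-a)\,\Gamma(r+1+\frac a2)}{\Gamma(-\frac a2)^2\,\Gamma(r-\frac a2)}.
$$
Let $C_a$ be the fraction in part 2 of the theorem. For $r=-d-\frac12$ the integral equals $-C_a(2p+1+4d)$, and for $r=-d+\frac12$ it equals $C_a(2p+1)$. Hence
$$
Q_{1+a}=\frac{C_a}4\Big((2p+1)\big(F_0(0)-1\big)^2-(2p+1+4d)\big(F_0(0)+1\big)^2\Big).
$$
Substituting $F_0(0)=(-1)^{n-1}\rho$ completes the proof. \qed

\end{document}
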